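\documentclass[onecolumn,amsmath,amssymb,pre]{revtex4-1}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact bounds on the spectrum and the eddy diffusivity of the
stochastic Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study steady states of the stochastic Navier--Stokes equation with
power-law forcing of H\"older exponent $4-2\varepsilon$, for
$3/2<\varepsilon<3$, without closure or expansion. In any dimension
$d\geq2$, and uniformly in the viscosity, we prove that the product of the
first and second order structure functions is bounded from below by a
multiple of $r^{2\varepsilon-3}$ in the inertial range. The energy spectrum
therefore cannot be steeper than the renormalization group law
$p^{1-4\varepsilon/3}$. At $\varepsilon=2$ this excludes the intermittency
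correction observed under large-scale stirring. If the skewness of the
energy flux stays away from zero with the appropriate sign, the exponent is
exact. We then prove, with an explicit error, that the response function is
the characteristic function of the one-point velocity. It follows that the
renormalization group spectrum forces the eddy diffusivity to saturate to
the law $p^{-1}$. For $d\geq3$ and a weak friction we prove the saturation
with no hypothesis on the solution, slightly above $\varepsilon=2$ and, up
to logarithms, at $\varepsilon=2$.
\end{abstract}

\maketitle

Kolmogorov's two-thirds law \cite{Ko41,Frisch} rests on two ingredients of
unequal standing. The first is the energy balance, which fixes the third
moment of the velocity increments. The second is the postulate that their
skewness does not depend on the scale. Under large-scale stirring
intermittency violates the postulate, and the measured second order exponent
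is close to $0.72$ rather than $2/3$ \cite{Iyer}. The role of the stirring
can be examined in the stochastic Navier--Stokes equation
\begin{equation}
\label{NS}
(\partial_t+\bs v\cdot\partial_{\bs x}-\kappa\,\partial_{\bs x}^2+\alpha)\,
\bs v=\bs f-\partial_{\bs x}P\ ,\qquad \partial_{\bs x}\cdot\bs v=0\ .
\end{equation}
Here $\kappa>0$ is the viscosity and $\alpha\geq0$ an optional friction. The
force $\bs f$ is Gaussian, incompressible and white in time, with spectrum
$F_o\,p^{4-d-2\varepsilon}$ between an inverse integral scale $m=1/L$ and an
ultra-violet scale $M$. Perturbative renormalization
\cite{FNS,DeMa,FoFr,AAV} predicts for the energy spectrum and the eddy
diffusivity
\begin{equation}
\label{RG}
\mathcal E(p)\sim F_o^{2/3}\,p^{1-4\varepsilon/3}\ ,\qquad
\nu(p)\sim F_o^{1/3}\,p^{-2\varepsilon/3}\ .
\end{equation}
The expansion is built around $\varepsilon=0$, whereas Kolmogorov's exponent
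requires $\varepsilon=2$. In between, at $\varepsilon=3/2$, all the powers
of the velocity become infra-red relevant.

Mej\'ia-Monasterio and Muratore-Ginanneschi \cite{MMMG} explored the range
beyond this threshold by integrating numerically a truncated flow of the
average action. They found that the first law in (\ref{RG}) persists, while
the second is replaced by $\nu\propto p^{-1}$ for $\varepsilon>3/2$. The
same saturation had appeared in the spherical model of Mou and Weichman
\cite{MoWe}. Later truncations produced a fixed point for large-scale
forcing \cite{CDW}. In a shell model they produced two distinct fixed
points, with dimensional scaling for power-law forcing and anomalous scaling
for large-scale forcing \cite{Fontaine}. Simulations \cite{Sain,Biferale},
and an analogy with passive advection \cite{Biferale}, led to the conjecture
that a rough enough force imposes dimensional scaling on low order moments.
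On the other hand, a five-loop calculation at large $d$ suggests that the
perturbative fixed point cannot be continued to $\varepsilon=2$
\cite{ADEK}. The saturation is attributed to the random sweeping identified
by Kraichnan \cite{Kr64}. Sweeping is visible in numerically measured
response functions \cite{Matsumoto}. The most complete field-theoretic
treatment \cite{TCW} closes the flow equations by a formal expansion at
large wave number, and finds at short times a Gaussian in the variable
$p\,t$. None of these approaches bounds the terms that it neglects.

Rigorous results are of a different kind. The four-fifths law has been
proved under hypotheses on the solution \cite{BCPW,HPZZ}. However, every
concave non-decreasing family of exponents with $\zeta_0=0$ and
$\zeta_3\leq1$ is compatible with it at the level of one-scale statistics
\cite{Hamzehloo}, so it does not prevent $\zeta_2>2/3$. Two-sided estimates
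are known for the Burgers equation \cite{BoKu}. For sweeping, there are
upper bounds on Eulerian and advective time increments in terms of assumed
spatial regularity \cite{Isett,DJLW,Chang}. They do not determine the
response function.

In the present contribution we work directly with (\ref{NS}) and obtain two
inequalities which require no hypothesis on the solution. To our knowledge
both are new. The first, equation~(\ref{main1}), is a lower bound on the
structure functions. In terms of exponents it reads
\begin{equation}
\label{zeta}
\zeta_1+\zeta_2\leq2\varepsilon-3\ ,\qquad
\zeta_2\leq\frac{4\varepsilon}{3}-2\ .
\end{equation}
This is the half of the spectral law (\ref{RG}) that intermittency would
violate. The other half follows if the skewness of the flux does not vanish,
which we state as a hypothesis and do not prove. The second inequality,
equation~(\ref{main2}), bounds the distance between the exact response
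function and the characteristic function of the velocity by equal-time
second moments. Together they show that the spectrum found in \cite{MMMG}
implies the saturation found there, in the untruncated theory and at
frequencies of the order of the sweeping frequency. They also prove the
saturation outright in the cases listed in section~\ref{sec:cases}.

We proceed as follows. Section~\ref{sec:energy} fixes the setting and
recalls what the energy balance can give. In section~\ref{sec:modulus} we
derive a balance equation for the modulus of the filtered velocity, and in
section~\ref{sec:scaling} we draw its consequences for the spectrum.
Section~\ref{sec:response} treats the response function and
section~\ref{sec:eddy} the eddy diffusivity. Section~\ref{sec:concl}
discusses what remains open. Two auxiliary estimates are proved in the
appendices.

\section{Scaling bounds based on the energy balance}
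\label{sec:energy}

We consider (\ref{NS}) on a torus of side $2\pi L$ in dimension $d\geq2$.
We write $\bs v=\sum_{\bs p}\check{\bs v}(\bs p)e^{\imath\bs p\cdot\bs x}$
with $\bs p\in m\mathbb Z^d\setminus\{0\}$ and $p=|\bs p|$. The force is
$\bs f\,dt=d\bs W$, where $\bs W$ is a real Wiener field with
\begin{equation}
\label{force}
\av{d\check{\bs W}(\bs p)\otimes d\check{\bs W}(\bs q)^*}
=\delta_{\bs p\bs q}\,\check F(p)\,\mathsf T(\bs p)\,dt\ ,\qquad
\check F(p)=F_o\,m^d\,p^{4-d-2\varepsilon}\quad(m\leq p\leq M)\ .
\end{equation}
Here $\mathsf T$ is the transverse projector and $\check F=0$ for $p>M$. We
project (\ref{NS}) on the modes $p\leq\Lambda$, with $\Lambda\geq M$
arbitrary. The projection only serves to make the velocity smooth, and no
estimate depends on $\Lambda$. The projected non-linearity conserves energy,
so steady states exist and have finite moments of all orders. We fix any one
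of them. Brackets denote the average over the ensemble \emph{and} over the
volume.

Throughout, $3/2<\varepsilon<3$. The velocity which (\ref{RG}) assigns to
the wave number $K$ is
\begin{equation}
u_K:=F_o^{1/3}K^{-h}\ ,\qquad h:=\frac{2\varepsilon}{3}-1\in(0,1)\ .
\end{equation}
We take $0\leq\alpha\leq m\,u_m$, so that friction is at most as fast as the
turnover of the largest eddies. We call $K$ \emph{inertial} if
$m\leq K\leq M/4$ and $\kappa K\leq u_K$. Since $Ku_K$ increases with $K$,
an inertial wave number satisfies
\begin{equation}
\label{inertial}
\kappa K^2+\alpha\leq2Ku_K\ .
\end{equation}
Unless otherwise stated, the positive constants $c,C$ depend only on $d$,
$\varepsilon$ and the fixed filters introduced below. We write $X\asymp Y$
for $cY\leq X\leq CY$, and set $\ell:=\ln(2+KL)$. For $m\leq K\leq M/4$, the
shell $\mathbb S_K:=\{K\leq p\leq2K\}$ and the annulus $K/2\leq p\leq4K$
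both contain $\asymp(KL)^d$ wave vectors, and on them
\begin{equation}
\label{count}
\check F(p)\asymp Ku_K^3\,(KL)^{-d}\ .
\end{equation}

With $\delta_{\bs y}\bs v:=\bs v(\bs x+\bs y)-\bs v(\bs x)$ we define
\begin{equation}
S_n(r):=\sup_{|\bs y|\leq r}\av{|\delta_{\bs y}\bs v|^n}\ ,\qquad
U^2:=\av{|\bs v|^2}\ ,\qquad
\check C(\bs p):=\av{|\check{\bs v}(\bs p)|^2}\ .
\end{equation}
The quantity $S_n^{1/n}$ is non-decreasing in $n$. Splitting $\bs y$ into
$\lceil\lambda\rceil$ equal steps gives
\begin{equation}
\label{subadd}
S_n(\lambda r)\leq(1+\lambda)^nS_n(r)\qquad(n\geq1,\ \lambda>0)\ .
\end{equation}
The mean of $\av{|\delta_{\bs y}\bs v|^2}$ over $\bs y$ in the torus is
$2U^2$, whence $S_2(L)\asymp U^2$.

The total energy balance is
\begin{equation}
\label{balance}
\kappa\av{|\partial_{\bs x}\bs v|^2}+\alpha U^2=\bar E
:=\frac{d-1}{2}\sum_{\bs p}\check F(p)\ .
\end{equation}
Let $\psi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$
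on $[2,\infty)$. The energy flux across $K$ is the excess of input over
dissipation below $K$:
\begin{equation}
\label{flux}
\Pi_K=\sum_{\bs p}\psi(p/K)\Big[\frac{d-1}{2}\check F(p)
-(\kappa p^2+\alpha)\check C(\bs p)\Big]\ .
\end{equation}
By the K\'arm\'an--Howarth--Monin equation \cite{Frisch}, $\Pi_K/K$ is a
weighted integral of the signed third moment of $\delta_{\bs y}\bs v$ over
separations of order $1/K$.

Dropping the dissipation in (\ref{flux}) gives $\Pi_K\leq CKu_K^3$ for
$\varepsilon<2$, with an extra factor $\ell$ at $\varepsilon=2$. By
(\ref{balance}), $-\Pi_K$ is the same sum with $1-\psi$ in place of $\psi$.
Hence $-\Pi_K\leq CKu_K^3$ for $\varepsilon>2$. We introduce the flux
skewness
\begin{equation}
\label{skew}
\varsigma_K:=\frac{\pm\,\Pi_K}{K\,S_2(1/K)^{3/2}}\ ,
\end{equation}
with the upper sign for $\varepsilon\leq2$ and the lower sign for
$\varepsilon>2$. We say that hypothesis \textbf{S} holds at $K$ if
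$\varsigma_K\geq\varsigma$ for a fixed $\varsigma>0$. It implies
\begin{equation}
\label{upper}
S_2(1/K)\leq b\,u_K^2\ ,
\end{equation}
with $b=C\varsigma^{-2/3}$, or $b=C(\ell/\varsigma)^{2/3}$ at
$\varepsilon=2$. This is Kolmogorov's argument, restricted to one side.
Hypothesis \textbf{S} does not rule out intermittency, since in multifractal
models the skewness \emph{grows} as a power of $KL$ \cite{Frisch}. To bound
$S_2$ from below we need a relation which does not contain third moments.

\section{Balance equation for the modulus of the filtered velocity}
\label{sec:modulus}

\subsection{Filtered equation}

Let $\phi$ be smooth and supported in $[1/2,4]$, and let $0<K\leq M/4$. We
denote by $\bs w$ and $\bs W_\phi$ the fields obtained by multiplying the
Fourier coefficients of $\bs v$ and $\bs W$ by $\phi(p/K)$. The multiplier
$\phi(p/K)\mathsf T(\bs p)$ is smooth and vanishes near the origin. Its
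kernel is therefore $\mathsf\Phi_K(\bs y)=K^d\mathsf\Phi(K\bs y)$, where
$\mathsf\Phi$ is an even Schwartz function on $\mathbb R^d$ with zero
integral, and
\begin{equation}
\label{w}
\bs w=\int_{\mathbb R^d}d^dy\;\mathsf\Phi_K(\bs y)\,\delta_{\bs y}\bs v\ .
\end{equation}

The filter removes the pressure and does not see the cut-off $\Lambda$. It
turns the advection term into
$-\int d^dy\,\partial_l\mathsf\Phi_K^{ij}(\bs y)\,(v^lv^j)(\bs x+\bs y)$. As
in the commutator estimate of Constantin, E and Titi \cite{CET}, we insert
$\bs v(\bs x+\bs y)=\bs v(\bs x)+\delta_{\bs y}\bs v$. The term
$v^l(\bs x)v^j(\bs x)$ integrates to zero. So does
$v^j(\bs x)\,\delta_{\bs y}v^l$, by incompressibility. The term
$v^l(\bs x)\,\delta_{\bs y}v^j$ gives $\bs v\cdot\partial_{\bs x}w^i$. Thus
\begin{subequations}
\begin{eqnarray}
\label{filtered}
&&d\bs w+(\bs v\cdot\partial_{\bs x})\bs w\,dt=\bs A\,dt+d\bs W_\phi\ ,\\
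&&A^i=\int d^dy\;\partial_l\mathsf\Phi_K^{ij}(\bs y)\,
\delta_{\bs y}v^l\,\delta_{\bs y}v^j
+(\kappa\,\partial_{\bs x}^2-\alpha)w^i\ .
\end{eqnarray}
\end{subequations}
The derivatives of $\bs w$ have the form (\ref{w}) with differentiated
kernels. Inequality (\ref{subadd}) and the rapid decay of $\mathsf\Phi$ then
give
\begin{subequations}
\label{est}
\begin{eqnarray}
\label{estw}
&&\av{|\bs w|}\leq CS_1(1/K)\ ,\qquad
\av{|\bs w|^2}+K^{-2}\av{|\partial_{\bs x}\bs w|^2}\leq CS_2(1/K)\ ,\\
\label{estA}
&&\av{|\bs A|}\leq C\left[KS_2(1/K)+(\kappa K^2+\alpha)S_1(1/K)\right]\ .
\end{eqnarray}
\end{subequations}

\subsection{Balance equation}

The cubic symmetry of the lattice makes the one-point covariance of
$d\bs W_\phi$ equal to $\sigma^2\mathsf I\,dt$, with
\begin{equation}
\sigma^2=\frac{d-1}{d}\sum_{\bs p}\phi^2(p/K)\,\check F(p)\ .
\end{equation}
We apply It\^o's formula to $g(\bs w)=(\mu^2+|\bs w|^2)^{1/2}$, with
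$\mu>0$, and average. The time derivative vanishes in the steady state. The
transport term is the divergence of $\bs v\,g(\bs w)$ and vanishes too. What
remains is
\begin{equation}
\frac{\sigma^2}{2}\av{\partial_{\bs w}^2g}
=-\av{\bs A\cdot\partial_{\bs w}g}\ .
\end{equation}
Now $|\partial_{\bs w}g|\leq1$ and
$\partial_{\bs w}^2g=d/g-|\bs w|^2/g^3\geq(d-1)/g$. Monotone convergence as
$\mu\downarrow0$, and Jensen's inequality, yield
\begin{equation}
\label{modulus}
\frac{\sigma^2}{\av{|\bs w|}}\leq\sigma^2\av{|\bs w|^{-1}}
\leq\frac{2}{d-1}\av{|\bs A|}\ .
\end{equation}
The derivation uses only the form of (\ref{filtered}), so it also applies to
finite sums of filtered fields.

The meaning of (\ref{modulus}) is that a field kicked by white noise can
stay small only if its drift is large. The energy balance corresponds to
$g=|\bs w|^2$, which weights the drift by $\bs w$ and so produces a third
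moment. The modulus has a bounded gradient and avoids this. Balance
relations for non-quadratic functions of the energy and of the vorticity
were used by Kuksin \cite{Kuksin} to prove non-degeneracy of two-dimensional
steady states. Here we apply the idea scale by scale, after removing the
transport term.

\section{Scaling of the structure functions}
\label{sec:scaling}

From now on $0\leq\phi\leq1$ and $\phi=1$ on $[1,2]$. Let $K$ be inertial
and write $S_n$ for $S_n(1/K)$. By (\ref{count}), $\sigma^2\asymp Ku_K^3$.
Inserting (\ref{estA}) and (\ref{inertial}) in (\ref{modulus}) we find
\begin{equation}
\label{step}
u_K^3\av{|\bs w|^{-1}}\leq C\,(S_2+u_KS_1)\ .
\end{equation}
Since $\av{|\bs w|^{-1}}\geq c/S_1$, it follows that
$c\,u_K^3\leq S_1S_2+u_KS_1^2$. The Cauchy--Schwarz inequality gives
$S_1^3\leq S_1S_2\leq S_2^{3/2}$. The number
$\lambda=(S_1S_2)^{1/3}/u_K$ therefore obeys $c\leq\lambda^3+\lambda^2$, and
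is bounded away from zero. In turn $u_KS_1\leq CS_2$, which simplifies
(\ref{step}).

We have proved our first result. \emph{In every steady state, and for every
inertial $K$,}
\begin{equation}
\label{main1}
S_1(1/K)\,S_2(1/K)\geq c\,F_oK^{3-2\varepsilon}\ ,\qquad
S_2(1/K)\geq c\,u_K^2\ ,\qquad
\av{|\bs w|^{-1}}\leq C\,\frac{S_2(1/K)}{u_K^3}\ ,
\end{equation}
\emph{with constants independent of $K$, $F_o$, $\kappa$, $\alpha$, $L$, $M$
and $\Lambda$.}

Taking $K=m$ in (\ref{main1}) we obtain
\begin{equation}
\label{large}
U\geq c\,u_m=c\,F_o^{1/3}L^{h}\ ,\qquad
\beta:=\frac{\av{|\bs v|}}{U}\geq c\left(\frac{u_m}{U}\right)^3\ .
\end{equation}
The first inequality is a white-noise counterpart of the bound of Doering
and Foias \cite{DoFo}. It proves that the kinetic energy diverges with the
integral scale for $\varepsilon>3/2$. The second will be used in
section~\ref{sec:eddy}.

Consider a sequence of steady states and inertial wave numbers with
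$KL\to\infty$. Whenever exponents exist, in the sense that
$S_n(1/K)=u_m^n(KL)^{-\zeta_n+o(1)}$, (\ref{main1}) gives (\ref{zeta}). To
express this in terms of the spectrum we use
\begin{equation}
S_2(1/K)\leq4\sum_{\bs p}\min(1,p^2/K^2)\,\check C(\bs p)\ .
\end{equation}
If every octave $q\leq p<2q$ contained at most $Cu_m^2(qL)^{-\zeta}$ of the
energy, with $2h<\zeta<2$, the right-hand side would be
$O(u_m^2(KL)^{-\zeta})$. This contradicts (\ref{main1}). A spectrum steeper
than (\ref{RG}) is thus impossible.

Suppose now that (\ref{upper}) holds at $K$, for instance because of
hypothesis \textbf{S}. Then (\ref{main1}) and (\ref{estw}) give
\begin{equation}
\label{twosided}
c\,u_K^2\leq S_2(1/K)\leq b\,u_K^2\ ,\qquad
\frac{c}{b}\,u_K\leq\av{|\bs w|^n}^{1/n}\leq C\,b^{1/2}u_K
\quad(-1\leq n\leq2,\ n\neq0)\ .
\end{equation}
The band-averaged spectrum is $\mathcal E(K):=\av{|\bs w|^2}/K$. Hence
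\emph{under hypothesis} \textbf{S} \emph{the spectrum lies between two
constant multiples of $F_o^{2/3}K^{1-4\varepsilon/3}$}, up to powers of
$\ell$ at $\varepsilon=2$. No self-similarity has been assumed, nor the
existence of a limit of infinite integral scale.

A variant concerns exponents only. Suppose that the absolute third moment
scales as $u_K^3$, that is $\zeta_3=3h$. Then
$\zeta_1\geq\zeta_2/2\geq\zeta_3/3=h$, while $\zeta_1+\zeta_2\leq3h$. All
these inequalities must be equalities, and the monotonicity of $S_n^{1/n}$
gives
\begin{equation}
\zeta_n=n\left(\frac{2\varepsilon}{3}-1\right)\qquad(1\leq n\leq3)\ .
\end{equation}
This is the normal scaling of low orders conjectured in \cite{Biferale}.

\subsection{3d}

For $\varepsilon\leq2$, hypothesis \textbf{S} asks for a direct transfer of
energy with non-vanishing skewness, which is the usual phenomenology. For
$\varepsilon>2$ a direct cascade violates it, as it should if the spectrum
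eventually freezes.

The bound (\ref{zeta}) restricts the freezing without any hypothesis. At
$\varepsilon=2$ it gives $\zeta_2\leq2/3$. More generally, an exponent
$\zeta_2^\star$ can be attained only if
\begin{equation}
\varepsilon\geq\frac32+\frac34\,\zeta_2^\star\ ,
\end{equation}
that is $\varepsilon\geq2.04$ for the value $0.72$ of \cite{Iyer}. So, if
turbulence stirred at large scales has $\zeta_2>2/3$, the model with
$\varepsilon=2$ is not in its universality class. This conclusion was
reached in \cite{Fontaine} for a truncated shell model flow and suggested
there for the Navier--Stokes equation.

\subsection{2d}

For $2<\varepsilon<3$, hypothesis \textbf{S} asks for a transfer of energy
towards small wave numbers. This is the natural direction in two dimensions,
and it is the window in which simulations support (\ref{RG}) \cite{MMM}. For
$\varepsilon<2$ the inverse cascade violates \textbf{S}.

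Two dimensions also show that (\ref{upper}) cannot hold in general. For
$\alpha=0$, the energy and enstrophy balances give
$\kappa\sum p^2\check C=\bar E$ and $\kappa\sum p^4\check C\leq M^2\bar E$.
The Cauchy--Schwarz inequality then gives $U^2\geq\bar E/(\kappa M^2)$,
which diverges as $\kappa\downarrow0$ at fixed forcing.

\section{Galilean invariance and the response function}
\label{sec:response}

\subsection{Response as a correlation with the force}

By Novikov's formula \cite{Novikov}, the mean linear response
$\mathsf G(\bs p,t)$ of a forced mode is its correlation with the force. We
take this as the definition. For every deterministic square integrable
matrix $\mathsf H(s)$,
\begin{equation}
\label{novikov}
\av{\check{\bs v}(\bs p,t)\cdot
\Big(\int_0^t\mathsf H(s)\,d\check{\bs W}(\bs p,s)\Big)^{\!*}}
=\check F(p)\int_0^tds\;
\tr\left[\mathsf G(\bs p,t-s)\,\mathsf H(s)^\dagger\right]\ .
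\end{equation}
Let $\|\cdot\|$ be the Frobenius norm. The left-hand side is a linear
functional of $\mathsf H^\dagger$ bounded by
$(\check C\check F\int\|\mathsf H\|^2ds)^{1/2}$. So $\mathsf G$ is well
defined, and
\begin{equation}
\label{bessel}
\check F(p)\int_0^\infty ds\,\|\mathsf G(\bs p,s)\|^2\leq\check C(\bs p)\ .
\end{equation}
The advantage of (\ref{novikov}) is that we never have to estimate the
chaotic linearized dynamics.

Random sweeping \cite{Kr64} suggests comparing $\mathsf G$ with the
characteristic function $\chi(\bs q):=\av{e^{-\imath\bs q\cdot\bs v}}$. We
therefore set out to bound
\begin{equation}
\Delta(t):=\frac{1}{t\,|\mathbb S_K|}\sum_{\bs p\in\mathbb S_K}\int_0^tds\;
\|\mathsf G(\bs p,s)-\chi(s\bs p)\,\mathsf T(\bs p)\|\ .
\end{equation}
We fix $m\leq K\leq M/4$, a time $t>0$ and a radius $1/K\leq R\leq L$, and
put
\begin{equation}
\gamma:=S_2(1/K)^{1/2}\ ,\qquad z:=(Ku_K^3\,t)^{1/2}\ ,\qquad
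\Omega:=KS_2(R)^{1/2}+\kappa K^2+\alpha\ .
\end{equation}
Here $z$ is the velocity injected in the band during the time $t$, and
$\Omega$ is the rate at which the band is distorted inside a ball of radius
$R$ carried by the flow. Note that $K\gamma\leq\Omega$.

Let $\mathsf H(\bs p,s)=\mathsf H(-\bs p,s)^*$ be deterministic, with
$\|\mathsf H\|\leq1$. The real Gaussian field
\begin{equation}
\bs Z_s(\bs x):=\sum_{\bs p\in\mathbb S_K}e^{\imath\bs p\cdot\bs x}
\int_0^s\mathsf H(\bs p,s')\,d\check{\bs W}(\bs p,s')\qquad(0\leq s\leq t)
\end{equation}
has variance at most $Cz^2$. Since $\phi=1$ on the shell, (\ref{novikov})
gives
\begin{equation}
\label{pair}
\av{\bs w(t)\cdot\bs Z_t}=\sum_{\bs p\in\mathbb S_K}\check F(p)\int_0^tds\;
\tr\left[\mathsf G(\bs p,t-s)\,\mathsf H(\bs p,s)^\dagger\right]\ .
\end{equation}

\subsection{Evaluation in a moving frame}

We compute the left-hand side of (\ref{pair}) in the frame of a fluid
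particle, a device due to Belinicher and L'vov \cite{BeLv}. Let
$\dot{\bs X}_s=\bs v(\bs X_s,s)$, with $\bs X_0$ uniform on the torus and
independent of the flow. The brackets now include the average over
$\bs X_0$. In each realization the particle flow preserves volume. Hence
evaluating any random field at $\bs X_s+\bs y$, with $\bs y$ fixed, does not
change its average.

The path $\bs X_s$ is differentiable, so (\ref{filtered}) integrates to
\begin{subequations}
\begin{eqnarray}
\label{split}
&&\bs w(\bs X_t+\bs y,t)=\bs Y_t(\bs y)+\bs D(\bs y)\ ,\\
&&\bs Y_s(\bs y):=\bs w(\bs X_0+\bs y,0)
+\int_0^sd\bs W_\phi(\bs X_{s'}+\bs y,s')\ ,\\
&&\bs D(\bs y):=\int_0^tds\,
\big\{\bs A+[\bs v(\bs X_s,s)-\bs v]\cdot\partial_{\bs x}\bs w\big\}
(\bs X_s+\bs y,s)\ .
\end{eqnarray}
\end{subequations}
The stochastic integral in $\bs Y_s(\bs y)$ has quadratic covariation
$\sigma^2\mathsf I\,s$. It is therefore Gaussian, with variance at most
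$Cz^2$.

The remainder $\bs D$ contains only velocity differences. For
$|\bs y|\leq R$, the estimates (\ref{est}) and the identity (\ref{split})
give respectively
\begin{equation}
\av{|\bs D|}\leq C\gamma\,\Omega t\ ,\qquad
\av{|\bs D|^2}^{1/2}\leq C(\gamma+z)\ .
\end{equation}
We use the first bound on the event $|\bs Z_t|\leq\lambda z$. On its
complement we use the second bound and the Gaussian tail of
$\bs Z_t(\bs X_t+\bs y)$. Taking $\lambda$ to be a large multiple of
$\ell^{1/2}$, we obtain
\begin{equation}
\label{errD}
\av{|\bs D(\bs y)|\,|\bs Z_t(\bs X_t+\bs y)|}
\leq Cz\left[\lambda\gamma\,\Omega t+(\gamma+z)e^{-c\lambda^2}\right]
\leq Cz\left[\ell\,\gamma\,\Omega t+(\gamma+z)(KR)^{-d/2}\right]\ .
\end{equation}

Let $[\,\cdot\,]_R$ denote the mean over the ball $|\bs y|\leq R$. For a
deterministic point $\bs\xi$, It\^o's product rule gives
\begin{subequations}
\begin{eqnarray}
\label{ito}
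&&[\bs Y_t(\bs y)\cdot\bs Z_t(\bs\xi+\bs y)]_R
=\sum_{\bs p\in\mathbb S_K}\check F(p)\int_0^tds\;
e^{-\imath\bs p\cdot(\bs\xi-\bs X_s)}\,
\tr\left[\mathsf T(\bs p)\,\mathsf H(\bs p,s)^\dagger\right]
+\mathcal M(\bs\xi)\ ,\\
\label{mart}
&&\mathcal M(\bs\xi):=\int_0^t
\left[\bs Y_s(\bs y)\cdot d\bs Z_s(\bs\xi+\bs y)
+\bs Z_s(\bs\xi+\bs y)\cdot d\bs Y_s(\bs y)\right]_R\ .
\end{eqnarray}
\end{subequations}
Both sides of (\ref{ito}) are trigonometric polynomials in $\bs\xi$. The
identity thus holds for all $\bs\xi$ at once, and we may set
$\bs\xi=\bs X_t$. This point depends on the force, so
$\mathcal M(\bs X_t)$ need not have zero mean. However, averaging over the
ball makes $\mathcal M$ small at every point. We show in
appendix~\ref{ap:mart} that
\begin{equation}
\label{errM}
\av{\sup_{\bs\xi}|\mathcal M(\bs\xi)|}
\leq C\,\ell\,z\,(\gamma+z)\,(KR)^{-d/2}\ .
\end{equation}

By stationarity, the exponential in (\ref{ito}) at $\bs\xi=\bs X_t$ averages
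to $\Xi(\bs p,t-s)$, where
\begin{equation}
\Xi(\bs p,s):=\av{e^{-\imath\bs p\cdot(\bs X_s-\bs X_0)}}\ .
\end{equation}
We now evaluate (\ref{pair}) at $\bs X_t+\bs y$, take the mean over the
ball, and collect (\ref{split}), (\ref{errD}), (\ref{ito}) and (\ref{errM}):
\begin{equation}
\label{dual}
\Big|\sum_{\bs p\in\mathbb S_K}\check F(p)\int_0^tds\;
\tr\left[(\mathsf G-\Xi\,\mathsf T)(\bs p,t-s)\,
\mathsf H(\bs p,s)^\dagger\right]\Big|
\leq C\,\ell\,z\left[\gamma\,\Omega t+(\gamma+z)(KR)^{-d/2}\right]\ .
\end{equation}
We choose for $\mathsf H(\bs p,s)$ the matrix
$(\mathsf G-\Xi\,\mathsf T)(\bs p,t-s)$ divided by its norm, and zero where
that matrix vanishes. By (\ref{count}), the left-hand side is then at least
$cz^2$ times the mean of $\|\mathsf G-\Xi\,\mathsf T\|$ over the shell and
over $[0,t]$.

Finally, the particle moves almost in a straight line.
Appendix~\ref{ap:ball} shows that
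\begin{equation}
\label{errB}
|\Xi(\bs p,s)-\chi(s\bs p)|
\leq C\left[\Omega t+KUt\,(\ell\,\Omega t)^{1/2}\right]
\qquad(\bs p\in\mathbb S_K,\ s\leq t)\ .
\end{equation}
Combining (\ref{dual}) and (\ref{errB}) we reach our second result.
\emph{In every steady state, for all $m\leq K\leq M/4$, $1/K\leq R\leq L$
and $t>0$,}
\begin{equation}
\label{main2}
\Delta(t)\leq C\,\ell\left\{\Big(1+\frac{\gamma}{z}\Big)
\left[\Omega t+(KR)^{-d/2}\right]+KUt\,(\Omega t)^{1/2}\right\}\ .
\end{equation}

\section{Saturation of the eddy diffusivity}
\label{sec:eddy}

We apply (\ref{main2}) up to the time $t_\star:=\ell^2/(KU)$, which spans
many sweeping times. We consider two limits with $KL\to\infty$, and show
that in each there is a $\delta>0$ such that
\begin{equation}
\label{conv}
\frac{KU}{|\mathbb S_K|}\sum_{\bs p\in\mathbb S_K}\int_0^{t_\star}ds\;
\|\mathsf G(\bs p,s)-\chi(s\bs p)\,\mathsf T(\bs p)\|
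=\ell^2\Delta(t_\star)=O\big((KL)^{-\delta}\big)\ .
\end{equation}
In this section constants may also depend on the parameters held fixed. In
the next two subsections we use units in which $K=u_K=1$, and $\lesssim$
denotes an inequality up to a constant times a power of $\ell$.

\subsection{Infinite integral scale at fixed viscosity}
\label{sec:limA}

Let $d\geq3$ and $3/2<\varepsilon<93/46$, a range which contains
$\varepsilon=2$. We fix $F_o$, $\kappa$, $M$ and $K\leq M/4$, and let
$L\to\infty$. The Reynolds number at the scale $1/K$ may be arbitrarily
large. We assume nothing about the solution.

Put $\Gamma:=L^{\max(\varepsilon-2,0)}$. Then $\bar E\lesssim\Gamma^2$, and
(\ref{balance}) gives $S_2(r)^{1/2}\lesssim\Gamma r$ and
$U\lesssim\Gamma L$. For large $L$ the wave number $m$ is inertial, so
$U\geq cL^h$ by (\ref{large}). The radius $R=(U/\Gamma)^{2/5}$ therefore
lies in $[1,L]$ for large $L$. With this choice
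$\gamma/z\lesssim\Gamma U^{1/2}$ and
$\Omega t_\star\lesssim\Gamma R/U=R^{-3/2}$. Since $d\geq3$, (\ref{main2})
becomes
\begin{equation}
\Delta(t_\star)\lesssim\Gamma U^{1/2}R^{-3/2}+R^{-3/4}
=\left(\frac{\Gamma^{16}}{U}\right)^{1/10}
+\left(\frac{\Gamma}{U}\right)^{3/10}\ .
\end{equation}
This decays as a power of $L$ if $16(\varepsilon-2)<h$, that is if
$\varepsilon<93/46$. So (\ref{conv}) holds.

\subsection{Inertial range with bounded spectrum}
\label{sec:limB}

Let $d\geq2$ and $3/2<\varepsilon<3$. Consider any sequence of steady states
and inertial wave numbers $K$ with $KL\to\infty$. The viscosity may tend to
zero at any rate. Assume that (\ref{upper}) holds with a fixed $b$ at all
wave numbers between $m$ and $K$.

The assumption and (\ref{large}) give $U\asymp L^h$. Moreover
$\gamma/z\lesssim U^{1/2}$ and $\Omega\leq CR^h$. The radius
$R=U^{2/(d+2h)}$ lies in $[1,L]$ for large $L$, and it makes
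$\Omega t_\star\lesssim R^{-d/2}=U^{-d/(d+2h)}$. Hence
\begin{equation}
\Delta(t_\star)\lesssim U^{-\frac{d-2h}{2(d+2h)}}\ .
\end{equation}
Since $2h<2\leq d$, (\ref{conv}) holds again.

\subsection{The eddy diffusivity vertex}

The eddy diffusivity vertex is the inverse of the response function. Let
$G_K(s)$ be the mean of $\tr\,\mathsf G(\bs p,s)/(d-1)$ over $\mathbb S_K$.
For a Laplace frequency $\omega>0$ we define $\nu(K,\omega)$ by
\begin{equation}
\label{defnu}
\frac{1}{\omega+K^2\nu(K,\omega)}:=\int_0^\infty ds\;e^{-\omega s}G_K(s)\ .
\end{equation}
We take $\omega=\rho KU$ with $\rho>0$ fixed, multiply (\ref{defnu}) by
$\omega$, and replace $\mathsf G$ by $\chi\mathsf T$.

On $[0,t_\star]$ the error is controlled by (\ref{conv}). For later times,
(\ref{bessel}), (\ref{count}) and (\ref{estw}) give
$\int_0^\infty|G_K|^2ds\leq C\gamma^2t_\star/z^2$. By the Cauchy--Schwarz
inequality and $|\chi|\leq1$, these times contribute at most
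\begin{equation}
C\,e^{-\rho\ell^2}\left(1+\rho^{1/2}\,\ell\,\gamma/z\right)\ .
\end{equation}
In both limits $\gamma/z$ grows at most as a power of $KL$, so this is
smaller than any power.

The Laplace transform of $\chi(s\bs p)$ is
$\av{(\omega+\imath\bs p\cdot\bs v)^{-1}}$. Its imaginary part cancels
between $\bs p$ and $-\bs p$. The right-hand side of (\ref{defnu}), times
$\omega$, is therefore $1-\Theta+O((KL)^{-\delta})$, where
\begin{equation}
\label{Theta}
\Theta(\rho):=\underset{1\leq|\bs k|\leq2}{\mathrm{mean}}
\av{\frac{(\bs k\cdot\bs v)^2}{\rho^2U^2+(\bs k\cdot\bs v)^2}}\ .
\end{equation}
Here we have replaced the lattice sum by an integral. The bracket is
Lipschitz in $\bs k$ with constant $C/\rho$, so the replacement costs
$O(1/KL)$.

Jensen's inequality gives $\Theta\leq4/(\rho^2+4)$. The mean of
$\av{|\bs k\cdot\bs v|}/U$ is at least $c\beta$, so the Cauchy--Schwarz
inequality gives $c\beta^2\leq(\rho^2+4)\,\Theta$. Solving (\ref{defnu}) for
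$\nu$, we conclude that \emph{in both limits}
\begin{equation}
\label{main3}
\nu(K,\rho KU)=\frac UK\left[\mathcal N(\rho)
+O\big((KL)^{-\delta}\big)\right]\ ,\qquad
\frac{c\,\rho\,\beta^2}{\rho^2+4}\leq
\mathcal N(\rho):=\frac{\rho\,\Theta}{1-\Theta}\leq\frac4\rho\ .
\end{equation}
The function $\mathcal N$ does not depend on $K$. It is fixed by the
one-point distribution of $\bs v/U$.

\subsection{Cases in which the saturation is proved}
\label{sec:cases}

Equation (\ref{main3}) gives the law $\nu\propto1/K$ as soon as $\beta$ is
not small, that is, unless the energy concentrates on a vanishing fraction
of the volume or of the ensemble. The modulus balance excludes this in the
following cases.

\emph{(i) Bounded spectrum.} In the limit of section~\ref{sec:limB} we have
$U\asymp u_m$, and $\beta\geq c$ by (\ref{large}). Hence, for all $d\geq2$
and $3/2<\varepsilon<3$,
\begin{equation}
\label{sat}
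\nu(K,\rho KU)\asymp\frac{u_m}{K}
=\frac{F_o^{1/3}L^{2\varepsilon/3-1}}{K}\ .
\end{equation}
This exceeds the perturbative value $u_K/K$ by the factor $(KL)^h$. The two
laws in (\ref{RG}) are therefore incompatible at these frequencies. For
$\varepsilon\neq2$, hypothesis \textbf{S} on $[m,K]$ suffices to give both
the spectrum and the saturation reported in \cite{MMMG}.

\emph{(ii) Kolmogorov's value of $\varepsilon$, with no hypothesis.} In the
limit of section~\ref{sec:limA} take $\alpha=m\,u_m$. This friction vanishes
as $L\to\infty$. It has the size of the damping that the infra-red regulator
of \cite{MMMG} applies to the largest scales. From (\ref{balance}),
$U^2\leq\bar E/\alpha$. For $2<\varepsilon<93/46$ this gives
$U\leq Cu_m$, so that (\ref{large}) and (\ref{main3}) prove (\ref{sat}). For
$\varepsilon=2$ it gives $U^2\leq Cu_m^2\ln(ML)$. The error in (\ref{main3})
is a power of $L$ and remains negligible, whence
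\begin{equation}
c\,[\ln(ML)]^{-5/2}\leq\frac{K\,\nu(K,\rho KU)}{(F_oL)^{1/3}}
\leq C\,[\ln(ML)]^{1/2}\ .
\end{equation}

\emph{(iii) Large-scale stirring, with no hypothesis.} Let $d\geq3$ and
$\varepsilon<2$. Add a constant $F_1>0$ to $\check F$ on the modes $p=m$,
and take $\alpha=(F_1m^2)^{1/3}$. The amplitude $F_o>0$ is fixed but may be
arbitrarily small, so that the power-law force acts as a probe. As
$L\to\infty$, $\bar E$ stays bounded and $U\leq CL^{1/3}$ by
(\ref{balance}). Inequalities (\ref{est}) and (\ref{modulus}) at $K=m$ give
\begin{equation}
F_1\leq C\av{|\bs v|}\left[mU^2+(\kappa m^2+\alpha)U\right]
\leq C\av{|\bs v|}L^{-1/3}\ .
\end{equation}
Thus $\av{|\bs v|}\asymp U\asymp L^{1/3}$. The proof of (\ref{main2}) puts
no restriction on $\alpha$ and uses the power law only through
(\ref{count}), so it is unchanged for $K>2m$. The argument of
section~\ref{sec:limA} then applies with $\Gamma=1$. We obtain (\ref{conv}),
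(\ref{main3}) and $\nu\asymp L^{1/3}/K$.

\section{Conclusions}
\label{sec:concl}

Two properties of a force which is white in time make the range
$\varepsilon>3/2$ accessible without a closure. The force prevents any band
of wave numbers from staying quiet, which gives (\ref{main1}). It also
identifies the response with a correlation, which gives (\ref{main2}).
Neither argument refers to a fixed point, so neither is affected by the
obstruction suggested in \cite{ADEK}.

The first inequality proves that the renormalization group spectrum is a
lower bound. It reduces the exactness of the exponent to a one-sided
condition on the skewness, and it separates $\varepsilon=2$ from
intermittent large-scale turbulence. The second determines the scaling
function of the response, and not only its exponent. In the limits
considered, the Gaussian in $p\,t$ of \cite{Kr64,TCW} is recovered if and
only if the limiting one-point distribution of $\bs v/U$ is Gaussian.
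Otherwise the correction does not decay with the wave number.

Several questions remain open. We have not proved the upper bound
(\ref{upper}). In three dimensions without friction it would imply that the
energy stays bounded as the viscosity vanishes, which is the dissipative
anomaly. For $3/2<\varepsilon<2$ and $d\geq3$, (\ref{conv}) and
(\ref{main3}) hold unconditionally, but we need a hypothesis to keep
$\mathcal N$ away from zero. We control the eddy diffusivity at any fixed
fraction of the sweeping frequency, but not at zero frequency, where
\cite{MMMG} evaluates its frequency-independent Ansatz. That would require
the long-time tail of the response. The number $93/46$ reflects our
estimates and we attach no physical meaning to it. Finally, we do not treat
$\varepsilon\leq3/2$, and we do not derive the constant flux spectra.

\appendix

\section{Uniform estimate of the martingale term}
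\label{ap:mart}

We prove (\ref{errM}). Fix $\bs\xi$. Each of the two differentials in
(\ref{mart}) has the form
$\sum_{\bs p}\bs c_{\bs p}\cdot d\check{\bs W}(\bs p)$, where $\bs p$ runs
over the annulus $K/2\leq p\leq4K$ and
\begin{equation}
|\bs c_{\bs p}|\leq
\big|[\bs J(\bs y)\,e^{\imath\bs p\cdot\bs y}]_R\big|\ ,
\end{equation}
with $\bs J(\bs y)=\bs Y_s(\bs y)$ or $\bs J(\bs y)=\bs Z_s(\bs\xi+\bs y)$.
Since $R\leq L$, the ball embeds in the torus, and Parseval's identity gives
\begin{equation}
\sum_{\bs p}\big|[\bs J\,e^{\imath\bs p\cdot\bs y}]_R\big|^2
\leq C\,(L/R)^d\,[\,|\bs J|^2]_R\ .
\end{equation}
By (\ref{count}), the quadratic variation $Q(\bs\xi)$ of
$\mathcal M(\bs\xi)$ obeys
\begin{equation}
\label{QV}
Q(\bs\xi)\leq C\,(KR)^{-d}\,\frac{z^2}{t}\int_0^tds\,
\left[\,|\bs Y_s(\bs y)|^2+|\bs Z_s(\bs\xi+\bs y)|^2\right]_R\ .
\end{equation}

Let $\|\cdot\|_n$, with $n\geq2$, be the $L^n$ norm conditional on $\bs X_0$
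and on the history up to time zero. Gaussian moments give
\begin{equation}
\|\bs Y_s(\bs y)\|_n\leq|\bs w(\bs X_0+\bs y,0)|+C\sqrt n\,z\ ,\qquad
\|\bs Z_s(\bs\xi+\bs y)\|_n\leq C\sqrt n\,z\ .
\end{equation}
For a continuous martingale started at zero, the Burkholder--Davis--Gundy
inequality holds in the form
$\|\mathcal M\|_n\leq C\sqrt n\,\|Q^{1/2}\|_n$, with $C$ universal
\cite{CaKr}. Minkowski's inequality in $L^{n/2}$, applied to (\ref{QV}),
then yields
\begin{equation}
\label{Mn}
\|\mathcal M(\bs\xi)\|_n\leq C\,n\,(KR)^{-d/2}\,z\,(w_0+z)\ ,\qquad
w_0^2:=\left[\,|\bs w(\bs X_0+\bs y,0)|^2\right]_R\ .
\end{equation}

The wave numbers of $\mathcal M$, as a function of $\bs\xi$, do not exceed
$2K$. Bernstein's inequality gives
$|\partial_{\bs\xi}\mathcal M|\leq2K\sup|\mathcal M|$. Hence $|\mathcal M|$
is at least half of its maximum on a ball of radius $1/(4K)$, and
\begin{equation}
\sup_{\bs\xi}|\mathcal M|^n\leq C\,2^n\,(KL)^d\;
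\underset{\bs\xi}{\mathrm{mean}}\,|\mathcal M(\bs\xi)|^n\ .
\end{equation}
We take $n=2\ell$, so that $(KL)^{d/n}\leq C$. The conditional mean of
$\sup|\mathcal M|$ is then bounded by a constant times the right-hand side
of (\ref{Mn}). Since $\av{w_0}\leq C\gamma$ by (\ref{estw}), we obtain
(\ref{errM}).

\section{Ballistic motion of a fluid particle}
\label{ap:ball}

We prove (\ref{errB}). Let $\bs V$ be the velocity filtered by $\psi(p/K)$.
The kernel of this filter is a rescaled Schwartz function of unit integral,
so $\av{|\bs v-\bs V|}\leq C\gamma$ by (\ref{subadd}). Also
$\av{|\bs V|}\leq U$.

The function $\psi(k)-\psi(2k)$ is supported in $[1/2,2]$. The field $\bs V$
is the sum of the fields filtered with this function at the wave numbers
$q=2^{-j}K$, $j\geq0$. At most $C\ell$ of them are non-zero. Each obeys
(\ref{filtered}) with a drift $\bs A_q$. We have
$S_1\leq S_2^{1/2}\leq2U$ at every scale, and (\ref{subadd}) gives
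$qS_2(1/q)^{1/2}\leq2K\gamma$. So (\ref{estA}) yields
$\av{|\bs A_q|}\leq CU\Omega$. Therefore $\bs V$ obeys (\ref{filtered}) with
a drift $\bs A_V$ and a noise intensity $\sigma_V^2$ such that
\begin{equation}
\av{|\bs A_V|}\leq C\,\ell\,U\Omega\ ,\qquad
\sigma_V^2\leq2\av{|\bs V|}\av{|\bs A_V|}\leq C\,\ell\,U^2\Omega\ .
\end{equation}
The second bound follows from (\ref{modulus}).

Along the particle path the transport term in (\ref{filtered}) disappears.
Integrating in time, and passing from $\bs V$ to $\bs v$ at both ends, we
find
\begin{equation}
\av{|\bs v(\bs X_s,s)-\bs v(\bs X_0,0)|}
\leq C\left[\gamma+U\,\ell\,\Omega s+U(\ell\,\Omega s)^{1/2}\right]\ .
\end{equation}
The middle term can be dropped. If $\ell\,\Omega s\leq1$ it is smaller than
the last one, and otherwise it suffices to note that the left-hand side is
at most $2U$. For $p\leq2K$ and $s\leq t$ we thus have
\begin{equation}
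|\Xi(\bs p,s)-\chi(s\bs p)|
\leq2K\av{|\bs X_s-\bs X_0-s\,\bs v(\bs X_0,0)|}
\leq CKt\left[\gamma+U(\ell\,\Omega t)^{1/2}\right]\ .
\end{equation}
Since $K\gamma\leq\Omega$, this is (\ref{errB}).

\end{document}
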